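\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\stab}{\mathrm{stab}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}

\title{Smoothed Social Choice Without Positivity:\\
Exact Rates for Ties and Group Stability}
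\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smoothed analysis of social choice asks how often a voting rule misbehaves when an adversary's $n$ votes are perturbed by independent noise. For hyperplane rules, a class containing most rules in use, it is known that $o(\sqrt n)$ voters can rarely change the outcome. This result and its refinements assume \emph{positivity}: the noise can turn any ranking into any other.

We remove this assumption. For every hyperplane rule and every noise distribution, we determine the worst-case probability of a tie, and the worst-case probability that $\rho$ voters can change the outcome. Each is either exponentially small or is given, up to constant factors, by an explicit power of $n$. Under positivity the exponents for ties are half-integers. In general they are exactly the nonnegative dyadic rationals, and the critical group size can be any of $n^{1/2},n^{1/4},n^{1/8},\dots$. For instance, $2$-approval with four candidates under adjacent-swap noise ties with probability $\Theta(n^{-1/4})$.

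We also find the optimal dependence on the smallest probability of the noise. Under Mallows noise with dispersion $\phi$ and $m$ candidates, we prove matching upper and lower bounds for \textsc{Plurality}, \textsc{Borda}, \textsc{Veto} and the Condorcet-consistent pairwise rules. The last of these become stable only once $n\gg\phi^{-(m-1)}$.
\end{abstract}

\section{Introduction}

Any reasonable voting rule has profiles on which it ties, and profiles on which one voter decides the election. Smoothed analysis asks whether such profiles survive a little randomness. An adversary picks $n$ rankings of $m$ candidates, each ranking is perturbed independently, and we measure the probability that the resulting profile is bad \cite{xia20,fhp}.

The main positive results of Flanigan, Halpern and Psomas \cite{fhp} concern \emph{hyperplane rules}, whose outcome depends only on the signs of finitely many linear functions of the vote counts. Let $p$ be the smallest probability that the noise gives to a permutation. They show that a decisive hyperplane rule ties with probability $O_m(p^{-3/2}n^{-1/2})$, and that under any hyperplane rule a group of $\rho=o(\sqrt n)$ voters is unlikely to be able to change the outcome. For fixed $p>0$, Xia \cite{xia21,xia22} obtains tight rates in $n$ and $\rho$.

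All of these bounds are vacuous when $p=0$. Yet $p=0$ for any noise that moves candidates only a short distance. Flanigan et al.\ ask what can be said for such noise, and Xia \cite{xia22} calls positivity the major limitation of his model. This is our first question.

\medskip
\noindent\textbf{Question 1:} \emph{For an arbitrary hyperplane rule and an arbitrary noise distribution, how likely are ties and pivotal groups?}
\medskip

Even when $p>0$, it may be tiny. Under Mallows noise it is at most $\phi^{m(m-1)/2}$, so a bound in terms of $p$ can demand far more voters than a rule really needs.

\medskip
\noindent\textbf{Question 2:} \emph{What is the true dependence of these probabilities on the strength of the noise?}

\subsection{Results and Contributions}

\paragraph{Question 1.}
Theorem~\ref{thm:main} answers this question for all hyperplane rules, all noise distributions and all group sizes. From the rule and the noise we define a piecewise linear function $\alpha$. Unless it is exponentially small, the worst-case probability that $\rho=n^r$ voters can change the outcome is $\Theta(n^{-\alpha(r)})$. The same holds for ties. The function $\alpha$ may depend on $n$ modulo a fixed integer, since a tie may require, say, an even electorate.

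Two consequences are easy to state. First, the exponent for ties is the value of a shortest-path problem with discount factor $1/2$, so it is a dyadic rational. Second, apart from the extreme cases in which one voter suffices or $\Omega(n)$ voters are needed, there is an integer $J\ge1$ such that pivotal groups of size $\rho$ are unlikely if and only if $\rho=o(n^{2^{-J}})$ (Corollary~\ref{cor:threshold}). The familiar $\sqrt n$ threshold is the case $J=1$. Every positive dyadic exponent and every $J$ occurs (Proposition~\ref{prop:all}), and $J=2$ occurs for an ordinary scoring rule (Proposition~\ref{prop:approval}).

The new rates have a simple cause. Without positivity, most voters may add no noise at all to the contest between two candidates, while adding noise of order $\sqrt n$ elsewhere. The adversary can drown out that noise with $\sqrt n$ voters of a second kind, who disturb the contest by only $n^{1/4}$. For some rules this step can be repeated.

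\paragraph{Question 2.}
For a rule with $\ell$ hyperplanes, we bound the probability of a pivotal group by $\ell(2\rho+1)/\sqrt{2np}$ (Theorem~\ref{thm:minprob}). This replaces $p^{-3/2}$ by the optimal $p^{-1/2}$, and has no further dependence on $m$. For Mallows noise, Flanigan et al.\ give upper bounds for two rules and lower bounds for two others. Theorem~\ref{thm:mallows} gives matching bounds in $n$, $\rho$ and $\phi$ for all four, and for every Condorcet-consistent pairwise rule; see Table~\ref{tab:mallows}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Rule & Flanigan et al.\ \cite{fhp} & This paper\\
\midrule
\textsc{Plurality}, \textsc{Borda} & $d\le1$ & $d=1$\\
\textsc{Veto} & $d\ge m-2$ & $d=m-2$\\
\textsc{Minimax} & $d\ge\lfloor m/2\rfloor$ & $d=m-1$\\
\textsc{Kemeny-Young} & general bound only & $d=m-1$\\
\bottomrule
\end{tabular}
\caption{For fixed $m$, ties under Mallows noise become unlikely once $n\gg\phi^{-d}$.}
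\label{tab:mallows}
\end{table}

\subsection{Related work}

Smoothed analysis is due to Spielman and Teng \cite{st}. Xia \cite{xia20} developed it for voting axioms in a semi-random model, of which the model of \cite{fhp} is a special case. The closest results to Theorem~\ref{thm:main} are also Xia's. For closed sets of strictly positive vote distributions, he shows that the worst-case probability that the vote counts lie in an integer polyhedron is zero, exponentially small, or a half-integer power of $n$ \cite{xia21}. Under the same assumption he bounds the probability of a pivotal group by $O(\rho/\sqrt n)$, shows this is tight for many rules, and characterizes a general polyhedral instability problem \cite{xia22}. We follow him in reducing the axioms to polyhedra. The new difficulty is that the vote counts fluctuate on several scales at once, and the adversary chooses the scales.

For i.i.d.\ votes, the $\sqrt n$ threshold for this class of rules goes back to Xia and Conitzer \cite{xc}. Mossel, Procaccia and R\'acz \cite{mpr} introduced the hyperplane formulation and studied the critical window. They also note that their tools cover certain i.i.d.\ single-peaked distributions, which are not positive.

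Our main proof uses Hoffman's error bound \cite{hoffman} and sign-compatible decompositions of vectors, in the spirit of Rockafellar \cite{rock}. The exponents $2^{-J}$ resemble those in Sturm's error bounds for semidefinite systems \cite{sturm}, though we do not use that theory. Section~\ref{sec:noise} rests on the classical anti-concentration argument of Erd\H{o}s \cite{erdos} and Rogozin \cite{rogozin}. Our Mallows lower bounds build on the constructions of \cite{fhp}, which place two candidates at the top (for \textsc{Veto}) or far apart (for \textsc{Minimax}).

\section{Model}

\noindent\textbf{Profiles.}
Let $\cL$ be the set of $q=m!$ rankings. We identify a profile with its vector of counts $x\in\Z_{\ge0}^{\cL}$. For any vector, $|x|$ is the sum of its coordinates and $\|x\|$ is its Euclidean norm.

\medskip
\noindent\textbf{Voting rules.}
A rule $R$ maps each profile to a set of winners. It is a \emph{hyperplane rule} if there are linear forms $\psi_1,\dots,\psi_\ell$ on $\R^{\cL}$, with real coefficients, such that $R(x)$ depends only on the signs (positive, zero or negative) of the $\psi_i(x)$. This is the definition of \cite{mpr,fhp}, written for counts instead of proportions. We discard any form that takes the same value on all rankings, since its sign never changes. The rule is \emph{decisive} if it has a single winner whenever no form vanishes.

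\medskip
\noindent\textbf{Noise.}
There is a finite set $T$ of \emph{types}. Type $t$ has a distribution $\mu_t$ over rankings, with support $S_t$. The adversary picks the number $k_t$ of voters of each type, with $|k|=n$. The voters then draw their rankings independently, giving a profile $X_k$. We assume only that every ranking lies in some $S_t$.

In the smoothed model of \cite{fhp}, a type is a starting ranking, and $\mu_t$ is obtained by applying a fixed random permutation to its positions. Our assumption then holds for \emph{every} noise distribution. Allowing mixtures of the $\mu_t$ would not help the adversary, since a mixture amounts to a random choice of type.

We write
\[
\mu(k)=\sum_t k_t\mu_t,\qquad
W_t=\{w\in\R^{\cL}: |w|=0,\ w\text{ vanishes outside }S_t\},\qquad
W_B=\sum_{t\in B}W_t .
\]
Thus $X_k$ has mean $\mu(k)$, and the voters of type $t$ fluctuate in the directions $W_t$.

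\medskip
\noindent\textbf{Axioms.}
A profile violates \textsc{Resolvability} if it does not have exactly one winner. For an integer $\rho\ge1$, it violates $\rho$-\textsc{Group-Stability}, or is \emph{$\rho$-unstable}, if changing at most $\rho$ votes can change the set of winners. Define
\[
P^{\res}(n)=\max_{|k|=n}\Pr[X_k\text{ violates \textsc{Resolvability}}],\qquad
P^{\stab}(n,\rho)=\max_{|k|=n}\Pr[X_k\text{ is $\rho$-unstable}].
\]
Upper bounds on $P^{\stab}$ also bound violations of group strategyproofness and group monotonicity.

\subsection{Two one-dimensional estimates}

Both of the following facts are standard. A binomial version of the second appears in \cite{fhp}.

\begin{lemma}\label{lem:LO}
Let $\xi_1,\dots,\xi_n$ be independent. Suppose each $\xi_i$ has two values at distance at least $\delta$, each of probability at least $p_i\ge0$. Then $\sum_i\xi_i$ lies in any given interval of length $L$ with probability at most $(L/\delta+1)/\sqrt{2\sum_ip_i}$.
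\end{lemma}
\begin{proof}
Make $\xi_i$ \emph{active} with probability $2p_i$, in which case a fair coin chooses between its two special values. Otherwise draw it from the remaining mass. Condition on the set of active indices, of size $H$, and on the inactive values. The coin outcomes that put the sum in a half-open interval of length $\delta$ form an antichain. By Sperner's theorem they have probability at most $\binom{H}{\lfloor H/2\rfloor}2^{-H}\le(H+1)^{-1/2}$. Finally,
\[
\E\frac1{H+1}=\int_0^1\E z^H\,dz\le\int_0^1e^{-(1-z)\E H}\,dz\le\frac1{\E H},
\]
and Jensen's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:collision}
Let $Y,Y'$ be i.i.d.\ and integer-valued, with variance $\sigma^2$. For every integer $\rho\ge1$, we have $\Pr[|Y-Y'|<\rho]\ge\rho/(8\sigma+4\rho)$.
\end{lemma}
\begin{proof}
By Chebyshev's inequality, mass $3/4$ lies in at most $4\sigma/\rho+2$ disjoint blocks of $\rho$ consecutive integers. By Cauchy--Schwarz, $Y$ and $Y'$ fall in the same block with probability at least $(9/16)/(4\sigma/\rho+2)$.
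\end{proof}

\section{Exact rates without positivity}\label{sec:exact}

In this section the rule and the types are fixed. Constants may depend on them, and on the cone under discussion, but never on $n$, $\rho$ or $k$.

\subsection{The exponent of a cone}

Let $F\subseteq\R^{\cL}_{\ge0}$ be a closed polyhedral cone. To see how likely $X_k$ is to land near $F$, view it at resolution $s$. A type with more than $s$ voters visibly shifts the mean. A type with more than $s^2$ voters visibly fluctuates. Each visible direction of fluctuation that leads out of $F$ costs a constant factor whenever we halve $s$. The next definition counts these directions.

\begin{definition}\label{def:alpha}
For $B\subseteq A\subseteq T$, let
\[
F_{A,B}=F\cap\big(\cone\{\mu_t:t\in A\}+W_B\big),\qquad
\codim(A,B)=\dim W_B-\dim(W_B\cap\spn F_{A,B}).
\]
The pair $(A,B)$ is \emph{feasible} if $\mu(k)+w\in F$ for some $w\in W_B$ and some real $k\ge0$ with support exactly $A$. Set $\cost(A,B)=\codim(A,B)$ for feasible pairs, and $\cost(A,B)=\infty$ for the others.

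A \emph{schedule} is a vector $\beta\in[0,1]^T$ with $\max_t\beta_t=1$. Write $A(x)=\{t:\beta_t>x\}$. For $0\le r<1$, the \emph{exponent} of $F$ is
\[
\alpha_F(r)=\inf_\beta\int_r^1\cost\big(A(x),A(2x)\big)\,dx .
\]
\end{definition}

A schedule gives about $n^{\beta_t}$ voters to type $t$. Once we fix the relative order of the numbers $\beta_t$, $\beta_t/2$ and $r$, the integral is either infinite or linear in $(\beta,r)$. So $\alpha_F$ is piecewise linear and is determined by finitely many linear programs.

Call $F$ \emph{reachable} if it contains a convex combination of the $\mu_t$. Otherwise $(A,\emptyset)$ is infeasible for every nonempty $A$, and $\alpha_F\equiv\infty$. A \emph{chain} is a sequence $\emptyset=A_{-1}\subsetneq A_0\subseteq A_1\subseteq\cdots\subseteq T$. Its step $j\ge0$ costs $\cost(A_j,A_{j-1})$.

\begin{lemma}\label{lem:alpha}
If $F$ is reachable, then $\alpha_F$ is nonincreasing, $q$-Lipschitz, and zero on $[1/2,1)$. Moreover,
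\[
\alpha_F(0)=\min_{\text{chains}}\ \sum_{j\ge0}2^{-j-1}\cost(A_j,A_{j-1}),
\]
and this number is a dyadic rational.
\end{lemma}
\begin{proof}
Monotonicity is clear. Some $(A,\emptyset)$ with $A\neq\emptyset$ is feasible, and the indicator of $A$ is a schedule whose integrand vanishes on $[1/2,1)$.

Take a schedule whose integral from $r$ is finite. The integrand is a right-continuous step function, so $(A(r),A(2r))$ is feasible. Reset to zero every $\beta_t\le r$. This changes nothing for $x\ge r$. For $x<r$ we now have $A(x)=A(r)$ and $A(2x)\supseteq A(2r)$. Enlarging the second set preserves feasibility, so these pairs cost at most $q$. This proves the Lipschitz bound.

Next, group each $x\in[1/2,1)$ with $x/2,x/4,\dots$. This gives
\begin{equation}\label{eq:orbit}
\int_r^1\cost\big(A(x),A(2x)\big)\,dx
=\int_{1/2}^1\ \sum_{j\ge0:\ 2^{-j}x\ge r}2^{-j}\cost\big(A(2^{-j}x),A(2^{1-j}x)\big)\,dx .
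\end{equation}
For each $x$ the sets $A(2^{-j}x)$ form a chain, so $\alpha_F(0)$ is at least the infimum over chains. Conversely, given a chain, let $\beta_t=2^{-j}$ for the first $j$ with $t\in A_j$, and $\beta_t=0$ if there is none. Then $A(x)=A_j$ on $[2^{-j-1},2^{-j})$, which gives equality. The infimum is attained because the sum is lower semicontinuous on the compact space of chains. Every chain is eventually constant, so its value, if finite, is dyadic.
\end{proof}

For reachable $F$ and real $1\le\rho<n$, put $\Psi_F(n,\rho)=n^{-\alpha_F(\log_n\rho)}$. By Lemma~\ref{lem:alpha}, $\log\Psi_F$ is $2q$-Lipschitz in each of $\log n$ and $\log\rho$. That is,
\begin{equation}\label{eq:robust}
\text{changing $n$ or $\rho$ by a factor $D\ge1$ changes $\Psi_F$ by a factor of at most $D^{2q}$.}
\end{equation}
The core of the paper is that $\Psi_F$ is the worst-case probability of landing near $F$.

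\begin{lemma}\label{lem:cone}
Let $F$ be reachable, let $n$ be large, and let $\rho\in[1,\sqrt n]$ be real.
\begin{enumerate}
\item[(a)] For every constant $K$ and every $k$ with $|k|=n$, we have $\Pr[\dist(X_k,F)\le K\rho]=O(\Psi_F(n,\rho))$.
\item[(b)] For some constant $K$ and some $k$ with $|k|=n$, we have $\Pr[\dist(X_k,F)\le K\rho]=\Omega(\Psi_F(n,\rho))$. For this $k$, the vector $X_k$ is zero in every coordinate that vanishes on $F$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:cone}. For (a), we trap all relevant fluctuations in one box whose sides have the lengths suggested by Definition~\ref{def:alpha}. For (b), we build such a box close to $F$, one scale at a time.

\subsection{\textsc{Resolvability} and \textsc{Group-Stability}}

Add the coordinate functions to the forms of $R$. A \emph{cell} is the set of nonzero $x\ge0$ with a given sign pattern, and we keep only cells that contain an integer point. A cell $G$ is a relatively open cone, its points share one support, and $R$ has a single value $R(G)$ on its profiles.

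Let $V_G$ be the span of the integer points of $G$, and let
\[
\widehat G=\overline G\cap V_G,\qquad N_G=\gcd\{|y|:y\in V_G\cap\Z^{\cL}\}.
\]
If the forms are rational, $\widehat G$ is just the closure $\overline G$. Call $G$ \emph{present} if $N_G$ divides $n$. Every cell containing an $n$-voter profile is present. The bad cones are
\begin{align*}
\cF^{\res}&=\{\widehat G: G\text{ present},\ |R(G)|\ne1\},\\
\cF^{\stab}&=\{\widehat G\cap\widehat{G'}: G,G'\text{ present},\ R(G)\ne R(G')\}.
\end{align*}
They depend only on $n$ modulo $N=\operatorname{lcm}_GN_G$. Let $\alpha^{\res}$ and $\alpha^{\stab}$ be the pointwise minima of $\alpha_F$ over these two families. The minimum over an empty family is $\infty$.

\begin{theorem}\label{thm:main}
Fix any hyperplane rule and any noise distribution, or more generally any set of types. For all large $n$ in a fixed residue class modulo $N$, and uniformly over $1\le\rho\le\sqrt n$,
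\[
P^{\res}(n)=\Theta\big(n^{-\alpha^{\res}(0)}\big),\qquad
P^{\stab}(n,\rho)=\Theta\big(n^{-\alpha^{\stab}(\log_n\rho)}\big),
\]
whenever the respective exponent is finite. If it is infinite, there is a constant $c>0$ such that the probability is at most $e^{-cn}$; for stability this holds for all $\rho\le cn$.
\end{theorem}

When the exponent is finite, $\alpha^{\stab}(1/2)=0$, so $P^{\stab}=\Theta(1)$ for all larger groups. Under positivity, every nonempty $B$ has $W_B=\{w:|w|=0\}$ and $\cost(A,B)=q-\dim F$. Hence $\alpha_F(r)=(q-\dim F)\max\{0,1/2-r\}$ for reachable $F$, which recovers the half-integer exponents of \cite{xia21}.

\begin{proof}
\emph{Upper bounds.} A profile violating \textsc{Resolvability} lies in a cone of $\cF^{\res}$. A $\rho$-unstable profile lies in some $\widehat G$ and within distance $2\rho$ of some $\widehat{G'}$, where $R(G)\neq R(G')$ and both cells are present. Hoffman's bound \cite{hoffman} says that polyhedral cones $F_1,F_2$ satisfy
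\[
\dist(x,F_1\cap F_2)=O\big(\dist(x,F_1)+\dist(x,F_2)\big).
\]
So the profile is within $O(\rho)$ of a cone of $\cF^{\stab}$. For reachable cones, apply Lemma~\ref{lem:cone}(a). An unreachable cone is at distance $\Omega(n)$ from every $\mu(k)$ with $|k|=n$. By Hoeffding's inequality it contributes $e^{-\Omega(n)}$ as long as $\rho\le cn$. A union bound over the finitely many cones gives all the upper bounds.

\medskip
\emph{Landing in a cell.} For a present cell $G$, fix $g\in G\cap V_G$ with $|g|=1$. We claim there is a constant $L_0$ such that, for every $f\in\widehat G$ with $|f|\le n-L_0$, there is an integer point
\begin{equation}\label{eq:land}
y\in G\quad\text{with}\quad |y|=n\quad\text{and}\quad y=f+(n-|f|)g+O(1).
\end{equation}
The integer points of $V_G$ with sum $n$ exist because $N_G$ divides $n$. They form a translate of a fixed lattice spanning $\{v\in V_G:|v|=0\}$. So one of them, $y$, is within $O(1)$ of $f+(n-|f|)g$. As $G\cap V_G$ is an open cone in $V_G$, it contains $y-f$ when $L_0$ is large. Hence $y\in\overline G+G\subseteq G$.

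\medskip
\emph{Lower bound for ties.} Let $F=\widehat G$ attain $\alpha^{\res}(0)$, and let $L$ be a large constant. Apply Lemma~\ref{lem:cone}(b) with $n-L$ voters and $\rho=1$. With probability $\Omega(\Psi_F(n,1))$, their profile $x$ is within $O(1)$ of some $f\in F$. Then \eqref{eq:land} gives $y\in G$ with
\[
z:=y-x=Lg+O(1),
\]
where the error does not depend on $L$. Both $x$ and $y$ vanish outside the support of $G$, and $g$ is positive on that support. So for large $L$, the vector $z$ is a profile of $L$ voters.

There are only $O(1)$ such profiles, so a single $z$ works for a constant fraction of this event. Choose the types of the last $L$ voters so that each can cast one of the votes of $z$. They produce $z$ with constant probability.

\medskip
\emph{Lower bound for bounded $\rho$.} By monotonicity and \eqref{eq:robust}, we may take $\rho=1$. Let $F=\widehat G\cap\widehat{G'}$ attain $\alpha^{\stab}(0)$. The same argument gives $L$-voter profiles $z,z'$ with $x+z\in G$ and $x+z'\in G'$. Turn $z$ into $z'$ one vote at a time. The outcome changes at some step, so $x+z''$ is $1$-unstable for some $L$-voter profile $z''$. We conclude as before.

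\medskip
\emph{Lower bound for large $\rho$.} Let $F=\widehat G\cap\widehat{G'}$ attain $\alpha^{\stab}(\log_n\rho)$. Apply Lemma~\ref{lem:cone}(b) with $\rho'=\rho/C\ge1$, for a large constant $C$. By \eqref{eq:robust}, with probability $\Omega(\Psi_F(n,\rho))$ the profile $x$ is within $O(\rho')$ of some $f\in F$. Rescale $f$ to have sum $n-L_0$, which moves it by $O(\rho')$. By \eqref{eq:land}, both $G$ and $G'$ contain $n$-voter profiles within $O(\rho')$ of $x$. For large $C$, each can be reached by changing at most $\rho$ votes. One of them has a different outcome from $x$.
\end{proof}

The theorem determines exactly which groups are too small to matter. Let $J$ be the supremum, over all cones in $\cF^{\stab}$ and all chains, of the number of initial steps of cost zero. Put $J=0$ if the family is empty.

\begin{corollary}\label{cor:threshold}
For large $n$ in a fixed residue class modulo $N$, exactly one of the following holds.
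\begin{enumerate}
\item $J=0$, and $P^{\stab}(n,\rho)\le e^{-cn}$ for all $\rho\le cn$.
\item $1\le J\le|T|$, and $P^{\stab}(n,\rho)\to0$ if and only if $\rho=o(n^{2^{-J}})$.
\item $J=\infty$, and $P^{\stab}(n,1)=\Omega(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $J=0$ exactly when no cone is reachable. A step of cost zero with $A_j=A_{j-1}$ can be repeated forever. So either $J\le|T|$, or some chain has total cost zero and $\alpha^{\stab}(0)=0$.

Let $1\le J<\infty$ and $r\le2^{-J}$. The schedule of a chain with $J$ free initial steps shows that $\alpha^{\stab}(2^{-J})=0$. In the other direction, for each $x\ge\max\{1/2,2^Jr\}$, the sum in \eqref{eq:orbit} includes steps $0,\dots,J$, and one of them costs at least $1$. Together with the Lipschitz bound, this gives
\[
\min\{2^{-J-1},\,2^{-J}-r\}\le\alpha^{\stab}(r)\le q(2^{-J}-r).
\]
By Theorem~\ref{thm:main}, for $\rho\le n^{2^{-J}}$ the probability is $\Omega\big((\rho/n^{2^{-J}})^q\big)$ and $O\big(\rho/n^{2^{-J}}+n^{-2^{-J-1}}\big)$. Larger groups follow by monotonicity.
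\end{proof}

\subsection{Which rates occur}

Neither the list of exponents nor the list of thresholds can be shortened, even for a very simple noise distribution.

\begin{proposition}\label{prop:all}
Let $j,d\ge1$ be integers with $m!\ge2jd$, and let the noise swap the top two candidates with probability $1/2$. There is a decisive hyperplane rule such that, for $n$ divisible by $N$,
\[
P^{\res}(n)=\Theta\big(n^{-d/2^j}\big),\qquad
P^{\stab}(n,\rho)=\Theta\big(\min\{1,\rho/n^{2^{-j}}\}^d\big).
\]
\end{proposition}

That rule is artificial, but the first new rate already appears for $2$-approval, which gives one point to each of a voter's top two candidates.

\begin{proposition}\label{prop:approval}
Let $m=4$. Let the noise swap a uniformly random adjacent pair with a fixed probability $\phi\in(0,1]$, and otherwise do nothing. For $2$-approval and even $n$,
\[
P^{\res}(n)=\Theta(n^{-1/4}),\qquad P^{\stab}(n,\rho)=\Theta\big(\min\{1,\rho/n^{1/4}\}\big).
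\]
\end{proposition}

Both proofs are in Appendix~\ref{app:examples}.

\section{Dependence on the strength of the noise}\label{sec:noise}

The constants in Theorem~\ref{thm:main} depend on the noise. We now prove bounds that track this dependence.

\subsection{The minimum probability}

\begin{theorem}\label{thm:minprob}
Let $R$ be a hyperplane rule with $\ell$ forms, and suppose every type gives every ranking probability at least $p$. Then, for all $m$, $n$ and $\rho$,
\[
P^{\stab}(n,\rho)\le\frac{\ell(2\rho+1)}{\sqrt{2np}},\qquad\text{and}\qquad
P^{\res}(n)\le\frac{\ell}{\sqrt{2np}}\quad\text{if $R$ is decisive.}
\]
Conversely, let $m\ge3$ and $0<p\le1/m!$. There are a noise distribution with minimum probability $p$ and a decisive rule with $\ell=1$ such that, for even $n$, these probabilities are at least $c\min\{1,\rho/\sqrt{np}\}$ and $c\min\{1,1/\sqrt{np}\}$. Here $c>0$ is an absolute constant.
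\end{theorem}
\begin{proof}
Fix a form $\psi$, and let $\Delta>0$ be the difference between its largest and smallest values on single rankings. Each voter takes each of these two values with probability at least $p$. If $\rho$ voters can change the sign of $\psi(X_k)$, then $|\psi(X_k)|\le\rho\Delta$. Apply Lemma~\ref{lem:LO} with $\delta=\Delta$, and sum over the forms. For ties, use the interval $\{0\}$.

For the converse, give each non-identity permutation probability $p$. Fix two rankings $\pi,\pi'$. Let the rule elect $\{a\}$, $\{a,b\}$ or $\{b\}$ according as $x_\pi-x_{\pi'}$ is positive, zero or negative. Start every voter at a third ranking. Splitting the voters into halves writes $x_\pi-x_{\pi'}$ as $Y-Y'$, where $Y,Y'$ are i.i.d.\ with variance $np$. The profile is $\rho$-unstable if $|Y-Y'|<\rho$, and tied if $Y=Y'$. Apply Lemma~\ref{lem:collision}.
\end{proof}

\subsection{The Mallows model}

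Mallows noise \cite{mallows} with dispersion $\phi\in(0,1]$ produces a ranking at Kendall tau distance $j$ from the starting ranking with probability $\phi^j/Z$, where $1\le Z\le m!$. Call a hyperplane rule \emph{pairwise} if each of its forms is a linear combination of the head-to-head counts. It is \emph{Condorcet-consistent} if a candidate who beats every other head-to-head is always the sole winner. \textsc{Minimax}, \textsc{Kemeny-Young} and \textsc{Copeland} have both properties.

\begin{theorem}\label{thm:mallows}
Fix $m\ge3$. Let $d=1$ for \textsc{Plurality} and \textsc{Borda}, $d=m-2$ for \textsc{Veto}, and $d=m-1$ for any Condorcet-consistent pairwise rule. Under Mallows noise,
\[
P^{\stab}(n,\rho)=\Theta\Big(\min\Big\{1,\frac{\rho}{\sqrt{n\phi^d}}\Big\}\Big).
\]
The upper bound holds for all $n$ and $\phi$. The lower bound holds for even $n\ge n_0$ and $\phi\le\phi_0$. The numbers $n_0,\phi_0$ and the implied constants depend only on $m$ and the rule. For the five rules of Table~\ref{tab:mallows}, the same bounds with $\rho=1$ hold for $P^{\res}(n)$.
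\end{theorem}

The proof is in Appendix~\ref{app:mallows}. To reach $d=m-1$, we put two candidates at opposite ends of almost every ranking. Only about a $\phi$ fraction of the voters is needed to make both of them beat everyone else, and so few voters add little noise to the contest between the two.

\section{Discussion}

Positivity hides real differences between rules. With it, every hyperplane rule is safe against $o(\sqrt n)$ voters. Without it, the safe group size is decided by how long the adversary can keep cancelling the noise of a large group of voters with the bias of a smaller one. Corollary~\ref{cor:threshold} turns this into a finite test.

\medskip
\noindent\textbf{Future work: varying the noise and the number of candidates.}
The definition of smoothed satisfaction in \cite{fhp} takes a supremum over an interval $[\phi,1]$ of noise levels. The upper bounds of Section~\ref{sec:noise} hold uniformly over such an interval. Theorem~\ref{thm:main} concerns one noise distribution at a time, and we do not claim that its constants are uniform. We leave open a formula for the joint dependence on $n$ and $\phi$ for an arbitrary hyperplane rule, as well as the sharp dependence on $m$ in Theorem~\ref{thm:mallows}. All our results assume that the noise is independent across voters.

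\begin{thebibliography}{99}
\bibitem{erdos} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51, 1945.
\bibitem{fhp} B.~Flanigan, D.~Halpern and A.~Psomas. Smoothed analysis of social choice, revisited. arXiv:2206.14684.
\bibitem{hoffman} A.~J.~Hoffman. On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards} 49, 1952.
\bibitem{mallows} C.~L.~Mallows. Non-null ranking models. I. \emph{Biometrika} 44, 1957.
\bibitem{mpr} E.~Mossel, A.~D.~Procaccia and M.~Z.~R\'acz. A smooth transition from powerlessness to absolute power. \emph{J. Artif. Intell. Res.} 48, 2013. arXiv:1205.2074.
\bibitem{rock} R.~T.~Rockafellar. The elementary vectors of a subspace of $\R^N$. In \emph{Combinatorial Mathematics and Its Applications}, 1969.
\bibitem{rogozin} B.~A.~Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.} 6, 1961.
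\bibitem{st} D.~A.~Spielman and S.-H.~Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51, 2004.
\bibitem{sturm} J.~F.~Sturm. Error bounds for linear matrix inequalities. \emph{SIAM J. Optim.} 10, 2000.
\bibitem{xia20} L.~Xia. The smoothed possibility of social choice. \emph{NeurIPS}, 2020. arXiv:2006.06875.
\bibitem{xia21} L.~Xia. How likely are large elections tied? \emph{EC}, 2021. arXiv:2011.03791.
\bibitem{xia22} L.~Xia. The impact of a coalition: assessing the likelihood of voter influence in large elections. arXiv:2202.06411.
\bibitem{xc} L.~Xia and V.~Conitzer. Generalized scoring rules and the frequency of coalitional manipulability. \emph{EC}, 2008.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:cone}}\label{app:cone}

\subsection{Preliminaries}

Let $\cW=\prod_tW_t$, and let $\cW_B$ be the subspace where $u_t=0$ for all $t\notin B$. For $u\in\cW$, write $\Sigma u=\sum_tu_t$. If $Y_t$ is the profile of the voters of type $t$, the \emph{fluctuation} is the vector $u\in\cW$ with $u_t=Y_t-k_t\mu_t$. Thus $X_k=\mu(k)+\Sigma u$. Put
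\[
d_t=\dim W_t=|S_t|-1,\qquad M(k)=\prod_t\max\{1,k_t\}^{d_t/2}.
\]

\paragraph{Point probabilities.}
Let $k_t\ge1$, and let $y=k_t\mu_t+u_t$ be a profile of $k_t$ voters supported on $S_t$. Stirling's formula gives
\[
\Pr[Y_t=y]=\Theta\Big(k_t^{1/2}\prod_{\pi\in S_t}(y_\pi+1)^{-1/2}\Big)\,
\exp\big(-k_t\,\mathrm{KL}(y/k_t\,\|\,\mu_t)\big).
\]
By Pinsker's inequality and the $\chi^2$ bound, $k_t\,\mathrm{KL}$ lies between $\|u_t\|^2/(2k_t)$ and $O(\|u_t\|^2/k_t)$. The prefactor is always $\Omega(k_t^{-d_t/2})$. It is $O(k_t^{-d_t/2})$ unless $\|u_t\|=\Omega(k_t)$, in which case half of the exponent absorbs it. Therefore
\begin{equation}\label{eq:local}
\Omega(k_t^{-d_t/2})\,e^{-O(\|u_t\|^2/k_t)}\ \le\ \Pr[Y_t=y]\ \le\ O(k_t^{-d_t/2})\,e^{-\|u_t\|^2/(4k_t)}.
\end{equation}

\paragraph{The box.}
For $B\subseteq A$, let
\[
U(A,B)=\{u\in\cW_B:\Sigma u\in\spn F_{A,B}\}.
\]
This subspace increases with $A$ and $B$. It has codimension $\codim(A,B)$ in $\cW_B$, because $\Sigma$ maps $\cW_B$ onto $W_B$.

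Given $k\in\R^T_{\ge0}$ and $\rho\ge1$, define
\[
T_s=\{t:k_t>s\},\qquad
U_s=\begin{cases}\cW_{T_{s^2}}&\text{if }1\le s<\rho,\\ U(T_s,T_{s^2})&\text{if }s\ge\rho.\end{cases}
\]
The subspaces $U_s$ decrease as $s$ grows. Choose an orthonormal basis $(e_j)$ of $\cW$ such that each $U_s$ is spanned by basis vectors. Let $\sigma_j=\sup\{s\ge1:e_j\in U_s\}$, with $\sigma_j=1$ if this set is empty. Then $\sum_j\log\sigma_j=\int_1^\infty\dim U_s\,ds/s$. Also $\int_1^\infty\dim\cW_{T_{s^2}}\,ds/s=\log M(k)$. Hence
\begin{equation}\label{eq:box}
\prod_j\sigma_j=M(k)\,e^{-I(k)},\qquad\text{where}\quad I(k)=\int_\rho^\infty\codim(T_s,T_{s^2})\,\frac{ds}s .
\end{equation}

Call $k$ \emph{admissible} if $(T_s,T_{s^2})$ is feasible for every $s\ge\rho$. Substituting $s=n^x$ in Definition~\ref{def:alpha} gives, for real $n>\rho$,
\begin{equation}\label{eq:psi}
\Psi_F(n,\rho)=\sup\{e^{-I(k)}: k\text{ admissible},\ \max_tk_t=n\}.
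\end{equation}

\subsection{The upper bound}

Fix an integer vector $k$ with $|k|=n$. For $\lambda\ge1$, let $\cE_\lambda$ be the set of possible fluctuations $u$ such that
\[
\|u_t\|\le\lambda\sqrt{k_t}\ \text{ for all $t$},\qquad \dist(\mu(k)+\Sigma u,F)\le K\rho .
\]
We will prove that
\begin{equation}\label{eq:count}
\#\cE_\lambda\le(2\lambda)^{O(1)}M(k)\,\Psi_F(n,\rho).
\end{equation}
This suffices. If $\lambda$ is the least positive integer with $u\in\cE_\lambda$, then by \eqref{eq:local} the probability of $u$ is $O(M(k)^{-1}e^{-(\lambda-1)^2/4})$. Summing over $\lambda$ gives part (a).

Assume $\cE_\lambda\neq\emptyset$, and consider the polyhedral cone
\[
\mathcal C=\{(k',u,z)\in\R^T_{\ge0}\times\cW\times\R^{\cL}:\ \mu(k')+\Sigma u+z\in F\}.
\]
Its intersection with each coordinate orthant is finitely generated. Let $\Gamma$ be the finite set of all these generators. Every point of $\mathcal C$ is then a sum $\sum_{g\in\Gamma}\theta_gg$, with $\theta_g\ge0$, in which no coordinate has cancellation.

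For $u\in\cE_\lambda$, choose $z$ with $\|z\|\le K\rho$ and $(k,u,z)\in\mathcal C$, and decompose this point. Since nothing cancels, there is a constant $C\ge1$ such that
\begin{equation}\label{eq:theta}
\theta_g\le
\begin{cases}
Ck_t&\text{if $g$ has a nonzero $k_t$-coordinate},\\
C\lambda\sqrt{k_t}&\text{if $g$ has a nonzero $u_t$-part},\\
C\rho&\text{if $g$ has a nonzero $z$-part}.
\end{cases}
\end{equation}

\paragraph{Step 1: $\cE_\lambda$ fits in the box.}
We claim that for all $u,u'\in\cE_\lambda$ and $s\ge1$,
\begin{equation}\label{eq:flag}
\dist(u-u',U_s)=O(\lambda s).
\end{equation}
For $s<\rho$, this holds because $\|u_t\|,\|u'_t\|\le\lambda s$ whenever $t\notin T_{s^2}$.

For $s\ge\rho$, put $A=T_s$ and $B=T_{s^2}$. Keep only the terms with $\theta_g>C\lambda s$ in the decomposition of $(k,u,z)$. By \eqref{eq:theta}, their sum has the form $(\bar k,\bar u,0)$, with $\bar k$ supported in $A$ and $\bar u\in\cW_B$. So $\mu(\bar k)+\Sigma\bar u\in F_{A,B}$. The discarded terms have total norm $O(\lambda s)$.

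Do the same for $u'$, obtaining $(\bar k',\bar u',0)$. Both $\bar k$ and $\bar k'$ are within $O(\lambda s)$ of $k$. Hence $\Sigma(\bar u-\bar u')$ is within $O(\lambda s)$ of $\spn F_{A,B}$. The linear map $\cW_B\to\R^{\cL}/\spn F_{A,B}$ induced by $\Sigma$ has kernel $U_s$, and it is one of finitely many fixed maps. So $\bar u-\bar u'$ is within $O(\lambda s)$ of $U_s$, which proves \eqref{eq:flag}.

For $s>\sigma_j$, the vector $e_j$ is orthogonal to $U_s$. Thus $|\langle u-u',e_j\rangle|=O(\lambda\sigma_j)$. The points of $\cE_\lambda$ are at mutual distance at least $1$, so comparing volumes and using \eqref{eq:box} gives
\begin{equation}\label{eq:count1}
\#\cE_\lambda\le\prod_jO(\lambda\sigma_j)\le(2\lambda)^{O(1)}M(k)\,e^{-I(k)}.
\end{equation}

\paragraph{Step 2: $k$ is close to an admissible vector.}
Fix one $u\in\cE_\lambda$ and its decomposition. Let $D=C_1\lambda^2$ for a large constant $C_1$, and set
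\[
\tilde k_t=D^{-1}\max\{\theta_g: g\text{ has a nonzero $k_t$-coordinate}\},
\]
where an empty maximum is zero. By \eqref{eq:theta} and the finiteness of $\Gamma$, there is a constant $C'\ge1$, independent of $C_1$, such that
\begin{equation}\label{eq:tilde}
k_t/(C'D)\le\tilde k_t\le k_t .
\end{equation}
Write $\tilde T_s=\{t:\tilde k_t>s\}$. For $s\ge\rho$, add up the terms with $\theta_g>Ds$. The $k$-part of this sum has support exactly $\tilde T_s$. Its $z$-part is zero by \eqref{eq:theta}. If one of these terms has a nonzero $u_t$-part, then
\[
D^2s^2<C^2\lambda^2k_t\le C^2C'\lambda^2D\,\tilde k_t ,
\]
so $\tilde k_t>s^2$ provided $C_1\ge C^2C'$. The sum therefore shows that $(\tilde T_s,\tilde T_{s^2})$ is feasible. Thus $\tilde k$ is admissible.

By \eqref{eq:tilde}, the pairs $(T_s,T_{s^2})$ and $(\tilde T_s,\tilde T_{s^2})$ agree outside a set of $ds/s$-measure at most $2|T|\log(C'D)$. Codimensions are at most $q$, so
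\[
e^{-I(k)}\le(2\lambda)^{O(1)}e^{-I(\tilde k)}.
\]
Let $\tilde n=\max_t\tilde k_t$, so that $n/(|T|C'D)\le\tilde n\le n$. If $\tilde n>\rho$, then \eqref{eq:psi} and \eqref{eq:robust} give
\[
e^{-I(\tilde k)}\le\Psi_F(\tilde n,\rho)\le(2\lambda)^{O(1)}\Psi_F(n,\rho).
\]
If $\tilde n\le\rho\le\sqrt n$, then $\lambda=\Omega(n^{1/4})$. In that case $e^{-I(\tilde k)}\le1\le(2\lambda)^{O(1)}\Psi_F(n,\rho)$, because $\Psi_F(n,\rho)\ge n^{-q}$. In both cases \eqref{eq:count1} yields \eqref{eq:count}. \qed

\subsection{The lower bound}

By \eqref{eq:robust}, at the price of enlarging $K$, we may assume $\rho\ge\rho_0$ for a large constant $\rho_0>1$. The implied constants below do not depend on $\rho_0$.

By \eqref{eq:psi}, choose an admissible $b\in\R^T_{\ge0}$ with $\max_tb_t=n$ and $e^{-I(b)}\ge\Psi_F(n,\rho)/2$. Set to zero all entries $b_t\le\rho$. This affects neither admissibility nor $I(b)$. From now on $T_s$, $U_s$, $e_j$ and $\sigma_j$ refer to $b$.

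Let $n=s_1>\dots>s_L$ list the numbers $b_t$ and $\sqrt{b_t}$ that exceed $\rho$. Put
\[
A_i=\{t:b_t\ge s_i\},\qquad B_i=\{t:\sqrt{b_t}\ge s_i\}.
\]
Then $(A_i,B_i)=(T_s,T_{s^2})$ for $s$ slightly below $s_i$, so this pair is feasible. We can therefore choose $\kappa^i\ge0$ with support exactly $A_i$, and $\omega^i\in\cW_{B_i}$, such that
\[
f_i=\mu(\kappa^i)+\Sigma\omega^i\ \text{ lies in the relative interior of }F_{A_i,B_i}.
\]
To do so, add a witness of feasibility to a representation of any relative interior point. We make this choice once for each of the finitely many feasible pairs.

\paragraph{The starting profile.}
Let $k^*=\gamma\sum_is_i\kappa^i$, with $\gamma$ chosen so that $|k^*|=n$. Then $\gamma=\Theta(1)$ and $k^*_t=\Theta(b_t)$ for all $t$. Round each entry of $k^*$ up or down to get an integer vector $k$ with $|k|=n$. For large $\rho_0$ we still have $k_t=\Theta(b_t)$, and so $M(k)=\Theta(M(b))$.

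We check the support condition. Say a coordinate is \emph{forbidden} if it vanishes on $F$. We have $B_1=\emptyset$ and $B_i\subseteq A_{i-1}$ for $i\ge2$. Suppose inductively that the types in $B_i$ give no mass to forbidden coordinates. Then $\mu(\kappa^i)=f_i-\Sigma\omega^i$ vanishes on them, so the same is true of the types in $A_i$. Since $k$ is supported on $A_L$, the profile $X_k$ vanishes on every forbidden coordinate.

\paragraph{A box close to $F$.}
Let $j$ range over the basis vectors of $U_1=\cW_{A_L}$. The other basis vectors have $\sigma_j=1$. For a small constant $\varepsilon>0$, let
\[
Q=\Big\{\gamma\Big(\sum_is_i\omega^i+\sum_j\xi_je_j\Big):\ |\xi_j|\le\varepsilon\sigma_j\Big\}\subseteq\cW_{A_L}.
\]
This box has three properties.

First, by \eqref{eq:box}, its volume in $\cW_{A_L}$ is $\Omega(M(b)\Psi_F(n,\rho))$.

Second, every $u\in Q$ has $\|u_t\|=O(\sqrt{b_t})$. Indeed, $\omega^i$ has a nonzero $t$-part only if $s_i\le\sqrt{b_t}$, and $e_j$ has one only if $\sigma_j\le\sqrt{b_t}$.

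Third, every $u\in Q$ has $\dist(\mu(k^*)+\Sigma u,F)=O(\rho)$. To see this, note that if $\sigma_j>\rho$, then $\sigma_j=s_i$ for some $i$, and $\Sigma e_j\in\spn F_{A_i,B_i}$. Now write
\[
\mu(k^*)+\Sigma u=\gamma\sum_is_i\Big(f_i+\sum_{j:\,\sigma_j=s_i}\frac{\xi_j}{s_i}\,\Sigma e_j\Big)+\gamma\sum_{j:\,\sigma_j\le\rho}\xi_j\,\Sigma e_j .
\]
For small $\varepsilon$, each bracket lies in $F$, since $f_i$ is a relative interior point. The last sum has norm $O(\rho)$.

\paragraph{Counting outcomes.}
The points $u\in\cW_{A_L}$ for which every $k_t\mu_t+u_t$ is integral form a translate of a fixed full-rank lattice. So $\Omega(M(k)\Psi_F(n,\rho))$ of them lie within distance $O(1)$ of $Q$. Each of these has $\|u_t\|=O(\sqrt{k_t})$. Since $k_t=\Omega(\rho_0)$ on $A_L$, the vectors $k_t\mu_t+u_t$ are nonnegative when $\rho_0$ is large. So each such $u$ is a possible fluctuation, and by \eqref{eq:local} it has probability $\Omega(1/M(k))$. By the third property, each gives $\dist(X_k,F)=O(\rho)$. Summing proves part (b). \qed

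\section{Proofs of Propositions~\ref{prop:all} and~\ref{prop:approval}}\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Pair each ranking with the one obtained by swapping its top two candidates. Each pair is a type, and its voters toss a fair coin between the two rankings. Select $jd$ pairs and index them by $(i,l)$, where $i\le j$ is the \emph{level} and $l\le d$. For a vector $x$, let $v_{il}$ be the sum of the two coordinates of a pair and let $w_{il}$ be their difference.

Let $F$ consist of the $x\ge0$ that vanish outside the selected pairs, for which $v_{il}=v_i$ does not depend on $l$, and for which
\[
v_1\ge\dots\ge v_j\ge v_{j+1}:=0,\qquad -v_{i+1}\le w_{il}\le v_{i+1}\ \text{ for all }i,l.
\]
Let $R$ elect $\{a,b\}$ on $F$ and $\{a\}$ elsewhere. With the defining constraints of $F$ as forms, this is a decisive hyperplane rule.

The relative interior of the rational cone $F$ is a cell $G$ with $\widehat G=F$. It lies in the closure of a full-dimensional cell, whose outcome is $\{a\}$. So when $N$ divides $n$, both families of bad cones contain $F$. All their other members are subsets of $F$, and shrinking a cone cannot decrease any cost. Hence $\alpha^{\res}=\alpha^{\stab}=\alpha_F$.

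A pair $(A,B)$ is feasible exactly when $A$ consists of the first $i$ levels for some $i$. Suppose also that $B$ consists of the first $i'\le i$ levels, where $i\ge1$. On $F_{A,B}$, the differences at level $i$ must vanish, while those at levels up to $\min\{i',i-1\}$ vary freely in an open set. So the cost is $d$ if $i'=i$, and $0$ if $i'<i$.

After step $0$, a chain of finite cost thus has at most $j-1$ free steps, and all its other steps cost $d$. The weights in \eqref{eq:orbit} decrease, so it is best to take the free steps first. The schedule that gives level $i$ the value $2^{1-i}$ does this for every $x$ at once. Its integrand is $d$ below $2^{-j}$ and zero above. So $\alpha_F(r)=d\max\{0,2^{-j}-r\}$, and Theorem~\ref{thm:main} applies.
\end{proof}

The remaining proofs use the following observation. Consider a scoring rule with integer scores, let $s_a$ be the total score of $a$, and let $\rho\le\sqrt n$ with $n$ large.
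\begin{quote}
$(\ast)$ If $|s_a-s_b|<\rho$, and $a$ and $b$ both lead all other candidates by more than a large constant times $\rho$, then the profile is $\rho$-unstable.
\end{quote}
Indeed, at least $\rho$ votes give $b$ at least as many points as $a$. Replacing $\rho$ of them by votes with $a$ first and $b$ last makes $a$ the sole winner. Symmetrically, $b$ can be made the sole winner.

\begin{proof}[Proof of Proposition~\ref{prop:approval}]
Only the swap of positions $2$ and $3$ affects the scores, and it has probability $\phi/3$. We may assume $\rho\le n^{1/4}$.

\emph{Upper bound.} In a tied or $\rho$-unstable profile, the two highest scorers $a,b$ satisfy $|s_a-s_b|\le2\rho$. Fix $a,b$, and let $c,d$ be the other candidates. Call a voter \emph{quiet} if her starting ranking has $a$ and $b$ at its two ends. Let $h$ be the number of voters who are not quiet. The swap changes $s_a-s_b$ for each of them and for no quiet voter. By Lemma~\ref{lem:LO},
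\[
\Pr[|s_a-s_b|\le2\rho]=O\big(\rho/\sqrt{h+1}\big).
\]
This suffices if $h\ge\sqrt n$.

Suppose $h<\sqrt n$. A quiet voter approves exactly one of $a,b$, so $s_a+s_b\le n+h$ and $s_c+s_d\ge n-h$. If $a,b$ are the two highest scorers, then $\max\{s_c,s_d\}\le(n+h)/2$, and hence $|s_c-s_d|\le2h$. Condition on the votes of the $h$ voters, which determine $s_a-s_b$. The swap changes $s_c-s_d$ for each quiet voter. By Lemma~\ref{lem:LO}, the conditional probability that $|s_c-s_d|\le2h$ is $O((h+1)/\sqrt n)$. The product of the two bounds is $O(\rho\sqrt{h+1}/\sqrt n)=O(\rho/n^{1/4})$.

\emph{Lower bound.} Let $h=\lceil8\sqrt n\rceil$ and $h'=n/2-h$. Start $h$ voters at each of $a\succ b\succ c\succ d$ and $b\succ a\succ c\succ d$. Let $Y$ and $Y'$ count the voters in these two groups who swap positions $2$ and $3$. Start $h'$ voters at each of $a\succ c\succ d\succ b$ and $b\succ d\succ c\succ a$. Then
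\[
s_a=h'+2h-Y',\qquad s_b=h'+2h-Y,\qquad s_c=h'+\xi+Y+Y',\qquad s_d=h'-\xi,
\]
where $\xi$ is independent of $(Y,Y')$ and has mean zero and variance at most $n/4$.

By Chebyshev's inequality, $|\xi|\le h/4$ with probability at least $15/16$. Also $Y,Y'\le h/2$ except with probability $e^{-\Omega(h)}$. On these events, $a$ and $b$ lead the others by at least $h/4$. By Lemma~\ref{lem:collision}, $|Y-Y'|<\rho$ with probability $\Omega(\rho/n^{1/4})$. Now apply $(\ast)$. For $\rho=1$, the same event is a tie.
\end{proof}

\section{Proof of Theorem~\ref{thm:mallows}}\label{app:mallows}

A given ranking within $j$ adjacent swaps of the starting ranking has probability at least $\phi^j/m!$. An event that requires at least $j$ swaps has probability $O(\phi^j)$. The five rules of Table~\ref{tab:mallows} are decisive, so our upper bounds also cover their ties.

\subsection{Upper bounds}

A $\rho$-unstable profile has $|\psi(x)|=O(\rho)$ for some form $\psi$ of the rule. By Lemma~\ref{lem:LO}, it is enough to find, within $d$ swaps of any starting ranking, two rankings on which $\psi$ differs.

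For \textsc{Borda}, $\psi=s_a-s_b$, and swapping $a$ with a neighbor changes it.

For \textsc{Veto}, again $\psi=s_a-s_b$. If $a$ or $b$ is last, one swap changes $\psi$. Otherwise, moving the lower of the two to last place changes $\psi$ and takes at most $m-2$ swaps.

For a pairwise rule, $\psi$ has the value $\sum_{a\succ b}w_{ab}$ on a single ranking, for some weights $w_{ab}$. As $\psi$ is not constant, $w_{ab}\ne w_{ba}$ for some $a,b$. Move $a$ towards $b$ and past it. This takes at most $m-1$ swaps, and the last one changes $\psi$.

\textsc{Plurality} needs one more step. A tied or unstable profile has candidates $a\neq b$ with $s_a\ge n/m$ and $|s_a-s_b|\le2\rho$. If $\E s_a<n/(2m)$, this has probability $e^{-\Omega(n)}$. Otherwise, consider a voter $i$ who starts with $a$ in position $j$. She ranks $a$ first with probability $O(\phi^{j-1})$. Within $j$ swaps she can reach both a ranking with $a$ first and a ranking with $a$ second, and $s_a-s_b$ differs on these two. So Lemma~\ref{lem:LO} applies with $p_i=\phi^j/m!$, and $\sum_ip_i=\Omega(\phi\,\E s_a)=\Omega(n\phi)$.

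\subsection{Lower bounds}

We may assume $\rho\le\sqrt n$. Fix candidates $a,b$. In both constructions the voters come in pairs whose starting rankings differ by exchanging $a$ and $b$.

\paragraph{Scoring rules.}
Use all rankings with $a$ and $b$ in the top two positions, equally often up to $O(1)$ leftover pairs. Without noise, $a$ and $b$ lead every other candidate by $\Omega(n)$ under each of the three rules. For small $\phi_0$, this remains true after the noise except with probability $e^{-\Omega(n)}$.

By the pairing, $s_a-s_b=Y-Y'$ with $Y,Y'$ i.i.d.\ and integer-valued. Changing one voter's contribution requires at least $d$ swaps, so $\Var Y=O(n\phi^d)$. Lemma~\ref{lem:collision} and $(\ast)$ give the bound. For $\rho=1$, the same event is a tie.

\paragraph{Condorcet-consistent rules.}
Let $k_0$ be a large constant. Let $k$ be the least multiple of $2(m-2)!$ that is at least $n\phi+k_0$. For small $\phi_0$ and large $n_0$, we have $k\le n$. Start $k$ voters with $a,b$ in positions $\{1,m-1\}$, using all such rankings equally often. Start the other $n-k$ voters with $a,b$ in positions $\{1,m\}$, using all such rankings equally often up to $O(1)$ leftover pairs.

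Consider the head-to-head margin of $a$ or $b$ over a third candidate. The rankings of the second group are closed under reversal, and Mallows noise commutes with reversal. So this group contributes only $O(1)$ to the expected margin. Without noise, the first group contributes exactly $k/(m-2)$. For small $\phi_0$ and large $k_0$, the expected margin is therefore $\Omega(k)$. Each voter deviates from her starting ranking with probability $O(\phi)$, so the variance is $O(n\phi)=O(k)$. By Bernstein's inequality, $a$ and $b$ both beat all other candidates except with probability $O(e^{-\Omega(k)})$.

By the pairing, the margin of $a$ over $b$ is $2(Y-Y')$, with $Y,Y'$ i.i.d.\ and integer-valued. Reversing $a$ and $b$ takes at least $m-2$ swaps in the first group and $m-1$ in the second. Hence
\[
\Var Y=O(k\phi^{m-2}+n\phi^{m-1})=O(n\phi^{m-1}+k_0).
\]
By Lemma~\ref{lem:collision},
\[
\Pr[|Y-Y'|<\rho]=\Omega\Big(\min\Big\{1,\frac{\rho}{\sqrt{n\phi^{m-1}+k_0}}\Big\}\Big).
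\]
The right side is $\Omega(k^{-1/2})$. None of the implied constants so far depends on $k_0$. We can thus fix $k_0$ so large that the failure probability $O(e^{-\Omega(k)})$ is at most half of this bound.

So with the probability claimed in the theorem, $a$ and $b$ beat all other candidates and $|Y-Y'|<\rho$. Moving $a$ to the top of at most $\rho$ votes that prefer $b$ then makes $a$ the Condorcet winner. The same holds for $b$, so the profile is $\rho$-unstable.

For $\rho=1$, this event has $a$ and $b$ tied head-to-head. Under \textsc{Minimax}, they are then the only undefeated candidates, and both win. Under \textsc{Kemeny-Young}, an optimal ranking puts them in the top two positions, since otherwise an adjacent swap would improve it. Both of their orders are optimal, so again both win. \qed

\end{document}
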